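\documentclass[a4paper,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repjet}{Theorem B}
\newtheorem*{repbracket}{Theorem E}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Teich}{\mathcal T(S)}
\newcommand{\ML}{\mathcal{ML}(S)}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{I\!I}
\newcommand{\dwp}{d_{\mathrm{WP}}}
\newcommand{\dA}{d\mathrm A}
\newcommand{\VC}{V^{\mathcal C}}

\begin{document}

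\title[Convexity of the volume of Anti-de Sitter $3$-manifolds]{On the convexity of the volume of Anti-de Sitter maximal globally hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_{h,h'}$ be the maximal globally hyperbolic Anti-de Sitter manifold associated by Mess to two hyperbolic metrics on a closed surface. Barbot, Bonsante, Danciger, Goldman, Gu\'eritaud, Kassel, Krasnov, Schlenker and Zeghib asked whether the volume of $M_{h,h'}$ and the volume of its convex core are convex functions of $h'$. We answer both questions. The total volume is strictly convex along Weil-Petersson geodesics and convex along earthquake paths, while convexity fails in both senses for the volume of the convex core.

The positive answer comes from an exact formula. The total volume is of class $C^2$ in $h'$, and at each point it has the same first and second derivatives as one eighth of the sum of the length functions of the left and right earthquake laminations from $h$ to $h'$. This recovers the theorem of Mondello and Tholozan that Fuchsian manifolds minimize the volume, and shows that the excess volume vanishes to order exactly three on the Fuchsian locus.
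\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, and let $\Teich$ be its Teichm\"uller space. Mess \cite{Mess} showed that maximal globally hyperbolic Anti-de Sitter structures on $S\times\R$ are classified by pairs $(h,h')\in\Teich\times\Teich$. The corresponding manifold $M_{h,h'}$ has finite volume and contains a compact convex core $\mathcal C(M_{h,h'})$, which collapses to a surface in the Fuchsian case $h=h'$. Fixing $h$ gives the Lorentzian counterpart of a Bers slice, and two functions on it:
$$V_h(h')=\Vol(M_{h,h'})\qquad\text{and}\qquad \VC_h(h')=\Vol(\mathcal C(M_{h,h'}))~.$$

Question 4.3 of the problem list \cite{questions} asks whether these functions are convex, whether they are proper, and whether $h$ is their only minimum point. Properness follows from the work of Bonsante, Seppi and Tamburelli \cite{BST}, who compared both volumes with the $L^1$-energy and with the lengths of the earthquake laminations. The statement on the minimum is evident for $\VC_h$, and was recently proved for $V_h$ by Mondello and Tholozan \cite{MT}. The purpose of this paper is to settle the question of convexity. Since \cite{questions} does not specify a class of paths, we treat the two classical ones: Weil-Petersson geodesics and earthquake paths.

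\subsection*{The total volume and length functions}

Our main result is the following:

\begin{thmx}\label{thm convex}
For every $h\in\Teich$, the function $V_h$ is of class $C^2$, and its Weil-Petersson Hessian is positive definite at every $h'\neq h$. In particular $V_h$ is strictly convex along Weil-Petersson geodesics. It is also convex along every earthquake path.
\end{thmx}

The closest earlier result concerns the minimal $1$-Schatten energy $F(h,h')$, which Bonsante, Mondello and Schlenker proved to be Weil-Petersson convex in each variable \cite{BMS2}. By \cite{BST}, the difference $V_h-\frac14F(h,\cdot)$ is bounded. This cannot decide the question, since $\VC_h-\frac14F(h,\cdot)$ is bounded as well, and the two volumes turn out to behave differently.

Theorem \ref{thm convex} follows from a more precise statement. Write $\ell_\lambda$ for the length function of a measured lamination $\lambda\in\ML$.

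\begin{thmx}\label{thm jet}
The function $V_h$ is of class $C^2$. Given $h'\in\Teich$, let $\lambda_l$ and $\lambda_r$ be the laminations of the left and right earthquakes from $h$ to $h'$. Then the first and second derivatives of
$$k\mapsto V_h(k)-\frac18\big(\ell_{\lambda_l}(k)+\ell_{\lambda_r}(k)\big)$$
vanish at $k=h'$.
\end{thmx}

The laminations are held fixed in this formula. Its first-order part is an Anti-de Sitter version of the dual Bonahon-Schl\"afli formula for hyperbolic convex cores \cite{Bon98,KS09,Maz1}, and is to be expected from those works and from the symplectic results of \cite{SS}. The main point is the second-order part: the motion of the laminations contributes nothing to the Hessian. As a consequence we obtain a strengthening of the theorem of \cite{MT}, with an independent proof.

\begin{corx}\label{cor cubic}
The only critical point of $V_h$ is $h$. For every compact set $K\subset\Teich$ there is a constant $C>0$ such that, for all $h,h'\in K$,
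$$C^{-1}\dwp(h,h')^3\leq \Vol(M_{h,h'})-\pi^2|\chi(S)|\leq C\,\dwp(h,h')^3~.$$
In particular $V_h$ is not of class $C^3$.
\end{corx}

\subsection*{The volume of the convex core}

For the second function the answer is negative.

\begin{thmx}\label{thm core}
For every $h\in\Teich$, the function $\VC_h$ fails to be convex along every nonconstant earthquake ray issuing from $h$. Moreover, in every genus $g\geq2$ there exists $h\in\Teich$ such that $\VC_h$ is not convex for the Weil-Petersson metric.
\end{thmx}

We do not determine whether Weil-Petersson convexity fails for every $h$.

\subsection*{Techniques used in the proofs}

We start from the central idea of \cite{BST}: the foliation of the ends by surfaces of constant curvature allows one to compare volumes, and hence to compare the $1$-Schatten energy with the length of an earthquake lamination, up to an error which depends only on the genus. We use this coarse comparison to obtain an exact formula. The derivative of the volume between two surfaces of constant curvature is expressed by derivatives of the energy towards two auxiliary hyperbolic metrics. As the surfaces leave every compact set, these energies appear multiplied by a factor tending to zero, so that the additive error of \cite{BST} disappears and only length functions remain. (Schl\"afli formulas for surfaces of constant curvature in hyperbolic manifolds were studied by Mazzoli \cite{Maz2}.)

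To differentiate a second time, one must deal with the lack of a smooth structure on $\ML$. Bonahon's description of tangent vectors to $\ML$ by transverse cocycles \cite{Bon96,Bon98} suggests the answer: the extra term should be the derivative of the length of a cocycle under the shear along the same cocycle, which is zero. Our proof uses instead the following estimate on the generators $e_\lambda$ of the earthquake flows.

\begin{thmx}\label{thm bracket}
Let $\lambda\in\ML$, let $K\subset\Teich$ be compact and let $\epsilon>0$. For every $\mu$ in a neighborhood of $\lambda$, the Weil-Petersson norms satisfy, at every point of $K$,
$$\big\|[e_\lambda,e_\mu]\big\|\leq\epsilon\,\|e_\mu-e_\lambda\|~.$$
\end{thmx}

It is deduced from Wolpert's formulas for the twist derivatives of length.

\subsection*{Organization of the paper}
Section \ref{sec prelim} collects the results that we quote. The differential of $V_h$ is computed in Section \ref{sec first}. Section \ref{sec second} contains the proofs of Theorems \ref{thm convex} and \ref{thm jet} and of Corollary \ref{cor cubic}, and Section \ref{sec core} that of Theorem \ref{thm core}. The proof of Theorem \ref{thm bracket}, which relies only on Section \ref{sec prelim}, is given in Section \ref{sec bracket}.

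\section{Preliminaries on earthquakes and Anti-de Sitter geometry}\label{sec prelim}

\subsection{Earthquakes and length functions}

For $\lambda\in\ML$, let $s\mapsto E^{s\lambda}$ be the flow of left earthquakes along $\lambda$, so that negative times give right earthquakes. Its generator $e_\lambda$ acts on functions as a derivation. We use the following classical facts.

\begin{itemize}
\item[(E1)] Given $h,h'$, there are unique $\lambda_l,\lambda_r\in\ML$ with $E^{\lambda_l}(h)=h'=E^{-\lambda_r}(h)$. Every tangent vector at $k\in\Teich$ equals $e_\mu(k)$ for a unique $\mu\in\ML$. These laminations depend continuously on the data \cite{Ker83,Ker85}.
\item[(E2)] The function $\ell_\lambda$ and the field $e_\lambda$ are smooth, and depend continuously on $\lambda$ in the $C^\infty$ topology on compact sets \cite{Ker85}.
\item[(E3)] For a constant multiple $\omega$ of the Weil-Petersson K\"ahler form, $\omega(e_\lambda,\cdot)=d\ell_\lambda$ \cite{Wol83,Ker85}.
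\item[(E4)] One has $e_\lambda e_\lambda\ell_\mu\geq0$ \cite{Ker83}. If $\mu\neq0$, the Weil-Petersson Hessian of $\ell_\mu$ is positive definite \cite{Wol08,Wolf}. Any two points are joined by a unique Weil-Petersson geodesic, which depends continuously on them \cite{Wol87}.
\end{itemize}

We scale the Weil-Petersson norm $\|\cdot\|$ so that its K\"ahler form is $\pm\omega$. By (E3), $\ell_\lambda$ is constant along the flow of $e_\lambda$, we have $e_\lambda\ell_\mu=-e_\mu\ell_\lambda$, and $[e_\lambda,e_\mu]$ is up to sign the Hamiltonian field of $e_\lambda\ell_\mu$. Hence $\|[e_\lambda,e_\mu]\|=\|d(e_\lambda\ell_\mu)\|$, and
\begin{equation}\label{eq sum}
e_\lambda e_\lambda\ell_\mu+e_\mu e_\mu\ell_\lambda=(e_\lambda-e_\mu)(e_\lambda\ell_\mu)\leq\|e_\mu-e_\lambda\|\,\big\|[e_\lambda,e_\mu]\big\|~.
\end{equation}
Both terms on the left are nonnegative.

We fix a diffeomorphism $\Teich\cong\R^{6g-6}$, which we use to subtract points and vectors. On compact sets the Euclidean norm $|\cdot|$ and distance are comparable to the Weil-Petersson ones. By homogeneity and compactness of the space of projective laminations, for $h$ in a compact set $|e_\lambda(h)|$ is comparable to $\ell_\lambda(h)$, and $E^{\pm\lambda}(h)=h\pm e_\lambda(h)+O(\ell_\lambda(h)^2)$ as $\lambda\to0$. Together with (E1) this gives, for $h,h'$ in a compact set and $\lambda\in\{\lambda_l,\lambda_r\}$,
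\begin{equation}\label{eq comparable}
C^{-1}\dwp(h,h')\leq\ell_\lambda(h)=\ell_\lambda(h')\leq C\,\dwp(h,h')~.
\end{equation}
Finally, for every simple closed curve $c$ one has \cite[Lemma 7.1]{BS}
\begin{equation}\label{eq intersection}
|\ell_c(E^\nu(k))-\iota(\nu,c)|\leq\ell_c(k)~,
\end{equation}
where $\iota$ is the intersection number.

\subsection{Volume and Schatten energy}

A \emph{Labourie operator} on a hyperbolic surface $(S,k)$ is a field $b$ of positive self-adjoint endomorphisms with $\det b=1$ and $d^\nabla b=0$. Then $k^\star=k(b\cdot,b\cdot)$ is hyperbolic, the identity $(S,k)\to(S,k^\star)$ is minimal Lagrangian, and each point of $\Teich$ is obtained from exactly one $b$. Set
$$F(k,k^\star)=\int_S\tr b\;\dA_k~.$$
Thus $F(k,k^\star)\geq4\pi|\chi(S)|$, with equality only if $k=k^\star$. By a theorem of Trapani and Valli (\cite{TV}, see \cite[Section 4]{BST}), $F(k,k^\star)$ is the minimum of the \emph{$1$-Schatten energy} $\int_S\tr\sqrt{df^*df}\,\dA_k$ over the diffeomorphisms $f:(S,k)\to(S,k^\star)$ isotopic to the identity.

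\begin{theorem}[{\cite[Lemma 3.4, Theorems B and C]{BST}}]
Let $\lambda_l,\lambda_r$ be as in (E1), and let $\lambda$ be either of them. Then
\begin{gather}
V_h(h')+\VC_h(h')=\pi^2|\chi(S)|+\tfrac14\big(\ell_{\lambda_l}(h)+\ell_{\lambda_r}(h)\big)~,\label{eq steiner}\\
0\leq \VC_h(h')-\tfrac14\ell_\lambda(h)\leq\tfrac{\pi^2}{2}|\chi(S)|~,\label{eq core bound}\\
|F(h,h')-\ell_\lambda(h)|\leq(2\pi^2+4\pi)|\chi(S)|~.\label{eq BST}
\end{gather}
\end{theorem}

The identity \eqref{eq steiner} goes back to \cite{BB}.

\subsection{Surfaces of constant curvature and landslides}\label{subsec K}

By \cite{BBZ}, the future and past components of the complement of the convex core are foliated by smooth strictly convex Cauchy surfaces $S^+_\kappa$ and $S^-_\kappa$, $\kappa>0$. Each is the only such surface in its component with constant curvature $-1-\kappa$. The compact regions $N_\kappa$ bounded by $S^+_\kappa\cup S^-_\kappa$ increase with $\kappa$ and exhaust $M_{h,h'}$.

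On $\partial N_\kappa$ let $I$ be the induced metric, $n$ the outward unit normal and $B=-\nabla n$. Then $B$ is positive definite, $d^\nabla B=0$ and $\det B=\kappa$. Put $\II=I(B\cdot,\cdot)$ and $H=\tr B$. By \cite{KS07}, the points $h$ and $h'$ are represented by
\begin{equation}\label{eq left right}
h=I\big((\Id+JB)\cdot,(\Id+JB)\cdot\big)~,\qquad h'=I\big((\Id-JB)\cdot,(\Id-JB)\cdot\big)~,
\end{equation}
where $J$ is one of the two complex structures compatible with $I$. Since $n$ is future-directed on $S_\kappa^+$ and past-directed on $S_\kappa^-$, the structures $J$ on the two components induce opposite orientations on $S$. We orient each component by its $J$.

The last result we need is that landslides converge to earthquakes.

\begin{theorem}[\cite{BMS1}]\label{thm landslide}
Let $b_n$ be Labourie operators on an oriented hyperbolic surface $(S,k)$ with complex structure $J_k$, and let $k_n^\star=k(b_n\cdot,b_n\cdot)$. Suppose that $\theta_n\to0^+$ and that $\theta_n\ell_c(k_n^\star)\to\iota(\mu,c)$ for all simple closed curves $c$, where $0\neq\mu\in\ML$. Set $\beta_n=\cos\theta_n\,\Id\pm\sin\theta_n\,J_kb_n$. Then $k(\beta_n\cdot,\beta_n\cdot)$ converges in $\Teich$ to $E^{\mu}(k)$ for one choice of the sign, and to $E^{-\mu}(k)$ for the other.
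\end{theorem}

The landslide angle in \cite{BMS1} is our $2\theta_n$. The two signs are exchanged by reversing the orientation of $S$.

\section{Differential of the volume}\label{sec first}

The aim of this section is the first-order part of Theorem \ref{thm jet}.

\begin{prop}\label{prop first}
The function $V_h$ is of class $C^1$, and at every $h'$ one has $dV_h=\frac18(d\ell_{\lambda_l}+d\ell_{\lambda_r})$.
\end{prop}

\subsection{The operator associated to a leaf}

Under an outward normal displacement with speed $f$, the shape operator varies by $f(\Id+B^2)-\Hess f$. The linearization of $\log\det B$ is therefore
$$f\mapsto f\tr(B+B^{-1})-\tr(B^{-1}\Hess f)~,$$
an elliptic operator which is invertible by the maximum principle. Nearby holonomies are realized by a smooth family of Anti-de Sitter metrics on a neighborhood of $N_\kappa$. By the implicit function theorem and uniqueness, the surfaces $S^\pm_\kappa$ depend smoothly on $\kappa$ and $h'$.

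Let $m^\pm_\kappa=\int_{S^\pm_\kappa}H\,\dA_I$ and $m_\kappa=m_\kappa^++m_\kappa^-$. If $f\geq0$ is the normal speed of the leaves as $\kappa$ increases, the area form varies by $-fH\,\dA_I$, so that
$$\frac{dm^\pm_\kappa}{d\kappa}=\int_{S^\pm_\kappa} f\,\big(2+\tr(B^2)-H^2\big)\,\dA_I=2(1-\kappa)\int_{S^\pm_\kappa} f\,\dA_I~.$$
Consequently
\begin{equation}\label{eq m}
0<m^\pm_\kappa\leq m_1\qquad\text{for }\kappa\geq1~.
\end{equation}

From now on $\kappa>1$, and $\theta\in(0,\pi/2)$ is defined by $\sqrt\kappa=\cot(\theta/2)$. Thus
$$\cos\theta=\frac{\kappa-1}{\kappa+1}~,\qquad\sin\theta=\frac{2\sqrt\kappa}{\kappa+1}~,$$
and $\theta\to0$ as $\kappa\to\infty$.

\begin{lemma}\label{lemma operator}
On $S^\pm_\kappa$, let $T=\Id-JB$ and $b=b^\pm_\kappa=\kappa^{-1/2}\,T^{-1}BT$. Then $b$ is a Labourie operator for the metric $h'=I(T\cdot,T\cdot)$. If $J'=T^{-1}JT$ and $h^\star=h'(b\cdot,b\cdot)$, then
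$$h=h'(\beta\cdot,\beta\cdot)\quad\text{with}\quad\beta=\cos\theta\,\Id-\sin\theta\,J'b~,\qquad\text{and}\qquad F(h',h^\star)=\frac{2m^\pm_\kappa}{\sin\theta}~.$$
\end{lemma}

\begin{proof}
Since $JB$ has trace $0$ and determinant $\kappa$, we have $(JB)^2=-\kappa\,\Id$. It follows that
$$\det T=1+\kappa~,\qquad T^{-1}=\frac{\Id+JB}{1+\kappa}~,\qquad BT=B-\kappa J~.$$
As $T$ is an isometry from $(TS,h')$ to $(TS,I)$, the operator $b$ is positive and $h'$-self-adjoint with determinant $1$, and $J'$ is a complex structure compatible with $h'$. Since $d^\nabla T=0$, the Levi-Civita connection of $h'$ is $T^{-1}\nabla T$. The Codazzi equation for $b$ is then $d^\nabla(BT)=0$, which holds because $\kappa$ is constant.

Next, $T$ commutes with $JB$, so $JB=\sqrt\kappa\,J'b$ and
$$T^{-1}(\Id+JB)=\frac{(1-\kappa)\Id+2JB}{1+\kappa}=-\beta~.$$
By \eqref{eq left right} this gives the formula for $h$. Finally $\tr b\,\dA_{h'}=\kappa^{-1/2}(1+\kappa)H\,\dA_I$.
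\end{proof}

\subsection{A Schl\"afli formula}

For a Labourie operator $b$ on $(S,k)$ and a variation $\dot k$ through hyperbolic metrics, define
$$\alpha_b(\dot k)=\frac12\int_S\tr(b^{-1}k^{-1}\dot k)\,\dA_k~.$$
The tensor $b^{-1}=(\tr b)\Id-b$ is divergence-free by the Codazzi equation. Hence $\alpha_b$ vanishes on Lie derivatives of $k$, and defines a covector in $T_k^*\Teich$. We write $\alpha^\pm_\kappa\in T_{h'}^*\Teich$ for the covector of $b^\pm_\kappa$.

\begin{lemma}\label{lemma schlafli}
Fix $h$ and $\kappa>1$. Along any smooth path $t\mapsto h'_t$,
$$\frac{d}{dt}\left(\Vol(N_\kappa)+\frac{m_\kappa}{2(\kappa-1)}\right)=\frac{\tan\theta}{8}\,(\alpha^+_\kappa+\alpha^-_\kappa)(\dot h'_t)~.$$
\end{lemma}

\begin{proof}
The smooth Schl\"afli formula of Rivin and Schlenker \cite{RS} reads, in our signature,
\begin{equation}\label{eq schlafli}
2\frac{d}{dt}\Vol(N_\kappa)=\int_{\partial N_\kappa}\Big(\dot H+\frac12\langle\dot I,\II\rangle\Big)\dA_I~.
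\end{equation}
Indeed, for a family of metrics $G_t$ with Ricci tensor $-2G_t$, linearizing the scalar curvature gives $2\tr\dot G=-\dv X$, where $X=\dv\dot G-d\tr\dot G$. In Gaussian coordinates along the boundary $X(n)=2\dot H+\langle\dot I,\II\rangle$. Since $n$ is timelike, $\int_{N_\kappa}\dv X=-\int_{\partial N_\kappa}X(n)$, and \eqref{eq schlafli} follows.

Consider one boundary component. Parameterize it by $S$ so that the first metric in \eqref{eq left right} is a fixed representative of $h$. This parameterization is unique in its isotopy class and is smooth in $t$. Choose a local positive $h$-orthonormal coframe $\vartheta$, independent of $t$, regarded as a complex-valued $1$-form. Then $x=\vartheta\circ(\Id+JB)^{-1}$ is a positive $I$-orthonormal coframe, so $x\circ J=ix$. Put $y=x\circ B$. Then $\vartheta=x+iy$, while $\psi=x\circ T=x-iy$ is an orthonormal coframe for $h'_t$. From $\dot\vartheta=0$ and $BT=B-\kappa J$ we get
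\begin{equation}\label{eq coframes}
\dot y=i\dot x~,\qquad\dot\psi=2\dot x~,\qquad\sqrt\kappa\;\psi\circ b=y-i\kappa x~.
\end{equation}

For complex $1$-forms $u,v$, let $(u,v)$ be the $2$-form $\mathrm{Im}(\bar u\wedge v)$. This pairing is symmetric, satisfies $(iu,v)=-(u,iv)$, and for endomorphisms $P,Q$,
$$(x\circ P,x\circ Q)=\big(\tr P\tr Q-\tr(PQ)\big)\dA_I~.$$
In particular $(x,y)=H\,\dA_I$. If $\dot x=x\circ P$, then $\dot y=x\circ(PB+\dot B)$ and $\tr(PB)=\frac12\langle\dot I,\II\rangle$, so $(x,\dot y)$ is the integrand of \eqref{eq schlafli}. Similarly, if $\dot\psi=\psi\circ Q$, then $(\psi\circ b,\dot\psi)=\tr(b^{-1}Q)\,\dA_{h'}$ is the integrand of $\alpha_b(\dot h')$. Now \eqref{eq coframes} yields
$$\sqrt\kappa\,(\psi\circ b,\dot\psi)=2(y,\dot x)+2\kappa(x,\dot y)=2\frac{d}{dt}(x,y)+2(\kappa-1)(x,\dot y)~.$$
Integrating over both components,
$$\sqrt\kappa\,(\alpha_\kappa^++\alpha_\kappa^-)(\dot h')=2\dot m_\kappa+4(\kappa-1)\frac{d}{dt}\Vol(N_\kappa)~.$$
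This is the claim, because $\tan\theta=2\sqrt\kappa/(\kappa-1)$.
\end{proof}

\subsection{From Schatten energy to length}

We now let $\kappa\to\infty$. This is where the comparison \eqref{eq BST} is used.

\begin{lemma}\label{lemma limit}
Fix $h$ and $h'$. As $\kappa\to\infty$, one of the covectors $\theta\alpha^+_\kappa$, $\theta\alpha^-_\kappa$ converges to $d\ell_{\lambda_l}$, and the other to $d\ell_{\lambda_r}$.
\end{lemma}

\begin{proof}
Consider one of the two families of leaves, and let $b$ and $h^\star=h^\star_\theta$ be as in Lemma \ref{lemma operator}. After an isotopy we may assume that all the operators $b$ are defined on the same representative of $h'$. By Lemma \ref{lemma operator} and \eqref{eq m}, $\theta F(h',h^\star_\theta)$ is bounded.

\emph{Step 1: convergence of the energies.} For $k\in\Teich$, let $\nu_\theta(k)$ be the lamination of the left earthquake from $k$ to $h^\star_\theta$. By \eqref{eq BST}, $\theta\nu_\theta(h')$ has bounded length, so every sequence $\theta\to0$ has a subsequence along which it converges to some $\mu\in\ML$. By \eqref{eq intersection}, $\theta\ell_c(h^\star_\theta)\to\iota(\mu,c)$ for all simple closed curves $c$. By \eqref{eq intersection} again, $\theta\nu_\theta(k)\to\mu$ for every $k$. Applying \eqref{eq BST} to the pair $(k,h^\star_\theta)$ gives
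\begin{equation}\label{eq limit F}
\theta F(k,h^\star_\theta)\to\ell_\mu(k)\qquad\text{for every }k\in\Teich~.
\end{equation}

\emph{Step 2: identification of $\mu$.} If $\mu\neq0$, Lemma \ref{lemma operator} and Theorem \ref{thm landslide} show that $h$ is the image of $h'$ by an earthquake along $\mu$. The two families have opposite orientations, so this is a right earthquake for one family and a left earthquake for the other. By (E1), $\mu=\lambda_l$ for the first and $\mu=\lambda_r$ for the second.

If $\mu=0$, the triangle inequality for the Schatten norm of $\beta$ gives
$$F(h',h)\leq4\pi|\chi(S)|+\sin\theta\,F(h',h^\star_\theta)\to4\pi|\chi(S)|~.$$
Then $h=h'$ and $\mu=\lambda_l=\lambda_r$. In all cases $\mu$ is independent of the subsequence, and \eqref{eq limit F} holds as $\theta\to0$.

\emph{Step 3: convergence of the derivatives.} Let $k_s=h'(P_s\cdot,P_s\cdot)$ be a smooth path of hyperbolic metrics, with $P_s$ positive and self-adjoint and $P_0=\Id$. The Schatten energy of the identity $(S,k_s)\to(S,h^\star_\theta)$ is the integral, against $\dA_{h'}$, of the sum of the singular values of $X_s=(\det P_s)\,bP_s^{-1}$. Since $\det X_s>0$, this sum equals $\sqrt{(\tr X_s)^2+(\tr J'X_s)^2}$. Moreover
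$$\tr X_s=\tr(b^{-1}P_s)=\tr b+s\tr(b^{-1}\dot P_0)+O(s^2\tr b)~,\qquad\tr(J'X_s)=O(|s|\tr b)~,$$
with constants depending only on the path. As $F$ is the minimum of the Schatten energy,
$$F(k_s,h^\star_\theta)\leq F(h',h^\star_\theta)+s\,\alpha_b(\dot k_0)+Cs^2F(h',h^\star_\theta)\qquad\text{for }|s|\leq s_0~,$$
where $C$ and $s_0$ do not depend on $\theta$. Also $|\alpha_b(\dot k_0)|\leq CF(h',h^\star_\theta)$, so $\theta\alpha_b(\dot k_0)$ is bounded. If $a$ is one of its limit points, multiplying by $\theta$ and using \eqref{eq limit F} gives
$$\ell_\mu(k_s)\leq\ell_\mu(h')+sa+Cs^2\ell_\mu(h')$$
for both signs of $s$. Hence $a=d\ell_\mu(\dot k_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop first}]
Integrate Lemma \ref{lemma schlafli} along a smooth path $h'_t$, $t\in[0,1]$, and let $\kappa\to\infty$. The left-hand side tends to $V_h(h'_1)-V_h(h'_0)$, by \eqref{eq m} and because the regions $N_\kappa$ exhaust the manifold. Evaluating $\alpha^\pm_\kappa$ on a fixed smooth path of representatives, we have $|\alpha_\kappa^\pm(\dot h'_t)|\leq Cm_1(t)/\sin\theta$, and $m_1(t)$ is continuous. So Lemma \ref{lemma limit} and dominated convergence give
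$$V_h(h'_1)-V_h(h'_0)=\frac18\int_0^1\big(d\ell_{\lambda_l(t)}+d\ell_{\lambda_r(t)}\big)(\dot h'_t)\,dt~.$$
The $1$-form being integrated is continuous by (E1) and (E2).
\end{proof}

\section{Hessian of the volume}\label{sec second}

\subsection{Variation of the earthquake lamination}

Theorem \ref{thm bracket} enters through the following lemma.

\begin{lemma}\label{lemma cross}
Fix $h\in\Teich$ and $\lambda\in\ML$, and put $k=E^\lambda(h)$, $k'=E^\mu(h)$. Then, as $\mu\to\lambda$,
$$(\ell_\mu-\ell_\lambda)(k')-(\ell_\mu-\ell_\lambda)(k)=o(|k'-k|^2)~.$$
The same holds for right earthquakes.
\end{lemma}

\begin{proof}
Let $Z=e_\mu-e_\lambda$ and $z=Z(h)$. All the estimates below are uniform in $s\in[0,1]$ and take place in a fixed compact set. For $\nu\in\{\lambda,\mu\}$ put
$$u_\nu(s)=(dE^{s\nu})_h^{-1}\,Z(E^{s\nu}(h))\in T_h\Teich~.$$
In both cases $[e_\nu,Z]=[e_\lambda,e_\mu]$, so $u_\nu'(s)=(dE^{s\nu})_h^{-1}[e_\lambda,e_\mu]$. By (E2) the differentials of the flows and their inverses are bounded. Theorem \ref{thm bracket} then gives $|u_\nu'|\leq o(1)|u_\nu|$, and Gronwall's inequality yields
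\begin{equation}\label{eq gronwall}
u_\nu(s)=z+o(|z|)~,\qquad|Z(E^{s\nu}(h))|\leq C|z|~.
\end{equation}

The path $w(s)=E^{-s\lambda}E^{s\mu}(h)$ has velocity $d(E^{-s\lambda}E^{s\mu})_h\,u_\mu(s)$. By (E2) the linear map in this expression tends to the identity, so $w'(s)=z+o(|z|)$. Hence
$$E^{-\lambda}(k')-E^{-\lambda}(k)=w(1)-w(0)=z+o(|z|)~,$$
and therefore $|z|\leq C|k'-k|$.

By Taylor's formula,
\begin{align*}
\ell_\mu(k)-\ell_\mu(h)&=e_\lambda\ell_\mu(h)+\int_0^1(1-s)\,(e_\lambda e_\lambda\ell_\mu)(E^{s\lambda}(h))\,ds~,\\
\ell_\lambda(k')-\ell_\lambda(h)&=e_\mu\ell_\lambda(h)+\int_0^1(1-s)\,(e_\mu e_\mu\ell_\lambda)(E^{s\mu}(h))\,ds~.
\end{align*}
Since $\ell_\mu(h)=\ell_\mu(k')$ and $\ell_\lambda(h)=\ell_\lambda(k)$, the sum of the left-hand sides is the opposite of the quantity to be estimated. On the right the first-order terms cancel. Both integrands are nonnegative, and they are $o(|z|^2)$ by \eqref{eq sum}, Theorem \ref{thm bracket} and \eqref{eq gronwall}. For right earthquakes, replace $s$ by $-s$.
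\end{proof}

\subsection{Convexity}

We can now complete the proof of:

\begin{repjet}
The function $V_h$ is of class $C^2$, and at every $h'$ it has the same first and second derivatives as $\frac18(\ell_{\lambda_l}+\ell_{\lambda_r})$.
\end{repjet}

\begin{proof}
Let $h'_t$ be a smooth path with $h'_0=h'$, and let $\lambda_t$ be the lamination of the left earthquake from $h$ to $h'_t$. Put $f_t(s)=(\ell_{\lambda_t}-\ell_{\lambda_0})(h'_s)$. By (E1) and (E2), $f_t''\to0$ uniformly near $s=0$ as $t\to0$. Thus Taylor's formula and Lemma \ref{lemma cross} give
$$t\,f_t'(t)=f_t(t)-f_t(0)+o(t^2)=o(t^2)~.$$
In other words $d\ell_{\lambda_t}(\dot h'_t)=d\ell_{\lambda_0}(\dot h'_t)+o(t)$. The same is true for the right lamination. By Proposition \ref{prop first},
$$\frac{d}{dt}V_h(h'_t)=\frac18\frac{d}{dt}(\ell_{\lambda_l}+\ell_{\lambda_r})(h'_t)+o(t)~,$$
where $\lambda_l,\lambda_r$ are the laminations at $t=0$. So $V_h$ is twice differentiable along every smooth path, with the asserted second derivative.

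In our chart, this says that for each constant vector $v$ the derivative $\partial_v\partial_vV_h(h')$ exists and equals $\frac18\partial_v\partial_v(\ell_{\lambda_l}+\ell_{\lambda_r})(h')$, which is continuous in $h'$ by (E1) and (E2). By polarization, all second distributional derivatives of $V_h$ are continuous. Hence $V_h$ is of class $C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm convex}]
By Theorem \ref{thm jet}, the second derivative of $V_h$ along any smooth path equals, at each point, that of the corresponding function $\frac18(\ell_{\lambda_l}+\ell_{\lambda_r})$. The laminations are nonzero if $h'\neq h$. All the assertions now follow from (E4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor cubic}]
The Weil-Petersson segments with endpoints in $K$ lie in a compact set $K'$. By (E2), (E4) and homogeneity, for unit vectors $v$ based in $K'$ the ratio $\Hess\ell_\lambda(v,v)/\ell_\lambda$ lies between two positive constants. Let $\gamma$ be the unit-speed segment from $h$ to $h'$, and let $f=V_h\circ\gamma$. Theorem \ref{thm jet} and \eqref{eq comparable} give
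$$f'(0)=0~,\qquad C^{-1}t\leq f''(t)\leq Ct~,$$
and $f(0)=\pi^2|\chi(S)|$ by \eqref{eq steiner}. Integrating once shows that $h'$ is not critical if $h'\neq h$, and integrating twice gives the inequalities. Finally, a $C^3$ function of one variable cannot be comparable to $|t|^3$ on both sides of $0$.
\end{proof}

\begin{remark}
Theorem \ref{thm jet} transfers to $V_h$ any homogeneous linear inequality satisfied by the first and second derivatives of all length functions. For instance, $V_h$ is convex along every smooth path on which the lengths of all simple closed curves are convex.
\end{remark}

\section{Volume of the convex core}\label{sec core}

\subsection{The earthquake norm}

For $v=e_\mu(k)$ set $\|v\|_e=\ell_\mu(k)$. This is Thurston's earthquake norm \cite{Thu}, studied in \cite{HOPP}. It is continuous on $T\Teich$, positively homogeneous, positive on nonzero vectors, and invariant under the mapping class group. Let
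$$\mathcal N(v)=\|v\|_e+\|-v\|_e~.$$
Barbot and Fillastre \cite{BF} identified this symmetrization with the volume of convex cores in co-Minkowski geometry, which is the infinitesimal counterpart of \eqref{eq slope} below. The next lemma is a form of the duality between $\|\cdot\|_e$ and Thurston's Lipschitz norm \cite{Thu,BF,HOPP}.

\begin{lemma}\label{lemma calibration}
For every maximal geodesic lamination $\Lambda$ there is a smooth $1$-form $\eta$ on $\Teich$ such that $d\eta=-2\omega$ and $\eta(v)\leq\|v\|_e$ for all $v$, with equality if $v=e_\mu(k)$ and $\mu$ is supported in $\Lambda$.
\end{lemma}

\begin{proof}
Let $Y$ be the generator of Thurston's stretch flow along $\Lambda$ \cite{Thu}. For $t\geq0$, the deformation at time $t$ is realized by an $e^t$-Lipschitz map which multiplies arc length on $\Lambda$ by $e^t$. So $Y\ell_\mu\leq\ell_\mu$, with equality if $\mu$ is supported in $\Lambda$. In the shear coordinates associated to $\Lambda$ \cite{Thu,Bon96}, $Y$ is the radial field, and $\omega$ has constant coefficients by \cite{SB}. Hence $\mathcal L_Y\omega=2\omega$. The form $\eta=\omega(\cdot,Y)$ then satisfies $d\eta=-2\omega$, and $\eta(e_\mu)=Y\ell_\mu$ by (E3).
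\end{proof}

\begin{lemma}\label{lemma expansion}
Let $\gamma$ be a smooth path in $\Teich$ defined on a compact interval, and let $D(s,t)=4\VC_{\gamma(s)}(\gamma(t))$. Then
\begin{equation}\label{eq slope}
\lim_{t\to s}\frac{D(s,t)}{|t-s|}=\mathcal N(\dot\gamma(s))~,
\end{equation}
and there is a constant $C$ such that, for all $s$ and $t$,
\begin{equation}\label{eq upper}
D(s,t)\leq\left|\int_s^t\mathcal N(\dot\gamma(u))\,du\right|+C|t-s|^3~.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=|t-s|$, and let $\lambda_l,\lambda_r$ be the laminations of the pair $(\gamma(s),\gamma(t))$. By \eqref{eq steiner} and Corollary \ref{cor cubic},
$$D(s,t)=\ell_{\lambda_l}(\gamma(s))+\ell_{\lambda_r}(\gamma(t))+O(\delta^3)~.$$
Consider the paths $c(u)=\gamma(s+u(t-s))$ and $c_l(u)=E^{u\lambda_l}(\gamma(s))$, for $u\in[0,1]$. They have the same endpoints. By \eqref{eq comparable} and (E2), their first derivatives are $O(\delta)$ and their second derivatives are $O(\delta^2)$. Hence $c-c_l$ is $O(\delta^2)$ in the $C^1$ norm. In particular
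$$\ell_{\lambda_l}(\gamma(s))=\|c_l'(0)\|_e=\|(t-s)\dot\gamma(s)\|_e+o(\delta)~.$$
Moreover the linear homotopy between $c$ and $c_l$ has area $O(\delta^3)$. Apply Lemma \ref{lemma calibration} to a maximal lamination containing $\lambda_l$. By Stokes' theorem,
$$\ell_{\lambda_l}(\gamma(s))=\int_{c_l}\eta=\int_c\eta+O(\delta^3)\leq\int_0^1\|c'(u)\|_e\,du+O(\delta^3)~.$$
The error is uniform, because $d\eta$ does not depend on the lamination. Since $\lambda_r$ is the lamination of the left earthquake from $\gamma(t)$ to $\gamma(s)$, it satisfies the same two estimates for the reversed path. Adding them proves the lemma.
\end{proof}

\subsection{A negative result}

\begin{proof}[Proof of Theorem \ref{thm core}]
Let $\lambda\neq0$. If $s\mapsto4\VC_h(E^{\pm s\lambda}(h))$ were convex on $[0,\infty)$, then by \eqref{eq slope} it would be at least $s\,\mathcal N(e_\lambda(h))$. Since $\mathcal N(e_\lambda(h))>\ell_\lambda(h)$, this contradicts \eqref{eq core bound} for large $s$.

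Now suppose that $\VC_h$ is Weil-Petersson convex for every $h$. Let $\gamma$ be a geodesic segment and $q(s)=\mathcal N(\dot\gamma(s))$. The function $D(s,\cdot)$ is convex and vanishes at $s$, so $D(s,t)\geq q(s)|t-s|$ by \eqref{eq slope}. By \eqref{eq upper}, for both signs,
$$\frac1{\delta^2}\int_0^\delta\big(q(s\pm u)-q(s)\big)\,du\geq-C\delta~.$$
As $\delta\to0$, the left-hand side converges to $\pm\frac12q'$ in the sense of distributions. So the continuous function $q$ is constant. Thus $\mathcal N$ is invariant under the Weil-Petersson geodesic flow. By a theorem of Brock, Masur and Minsky \cite{BMM}, this flow has a dense orbit in the unit tangent bundle of moduli space. Therefore $\mathcal N$ is a constant multiple of $\|\cdot\|$, and in particular it is differentiable at nonzero vectors.

To see that this is impossible, work in one tangent space. Say that a linear form $\eta$ \emph{supports} $v$ if $\eta\leq\|\cdot\|_e$, with equality at $v$. By Lemma \ref{lemma calibration} every vector has a supporting form. If $\eta$ supports $v\neq0$ and $\eta'$ supports $-v$, then $\eta-\eta'\leq\mathcal N$ with equality at $v$, so $\eta-\eta'=d\mathcal N_v$. Keeping $\eta'$ fixed, we see that the form supporting $v$ is unique.

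Two disjoint simple closed curves $c,c'$ lie in a common maximal lamination, so $e_c$ and $e_{c'}$ have the same supporting form. As the curve graph is connected, a single form $\eta$ supports all the vectors $e_c$. Their positive multiples are dense, by (E1) and the density of weighted curves in $\ML$. Hence $\|\cdot\|_e=\eta$ is linear, although it is positive on all nonzero vectors. This is a contradiction.
\end{proof}

\section{Commutator of earthquake fields}\label{sec bracket}

It remains to prove the estimate used in Lemma \ref{lemma cross}:

\begin{repbracket}
Let $\lambda\in\ML$, let $K\subset\Teich$ be compact and let $\epsilon>0$. For every $\mu$ in a neighborhood of $\lambda$, one has $\|[e_\lambda,e_\mu]\|\leq\epsilon\|e_\mu-e_\lambda\|$ at every point of $K$.
\end{repbracket}

\subsection{Wolpert's formulas}

\begin{theorem}[\cite{Wol83}]\label{thm wolpert}
Let $\lambda$ be a weighted multicurve and $c$ a simple closed geodesic of length $L$. For each transverse intersection point $p$, let $a_p$ be the weight of $\lambda$ at $p$, and let $\varphi_p\in(0,\pi)$ be the oriented angle of intersection. Then
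$$e_\lambda\ell_c=\sum_pa_p\cos\varphi_p~,\qquad e_\lambda e_\lambda\ell_c=\sum_{p,q}\frac{\cosh(L/2-d_{pq})}{2\sinh(L/2)}\,a_pa_q\sin\varphi_p\sin\varphi_q~,$$
where $d_{pq}\in[0,L)$ is the length of the oriented arc of $c$ from $p$ to $q$.
\end{theorem}

The kernel in the second formula has the Fourier expansion
$$\frac{\cosh(L/2-d)}{2\sinh(L/2)}=\frac1L\sum_{n\in\mathbb Z}\frac{e^{2\pi ind/L}}{1+(2\pi n/L)^2}~.$$
Each $n$ contributes a nonnegative term to the double sum. Keeping only $n=0$ gives $e_\lambda e_\lambda\ell_c\geq L^{-1}(\sum_pa_p\sin\varphi_p)^2$.

Let now $\mu$ be a second weighted multicurve. For each transverse intersection point $p$ of $\lambda$ and $\mu$, let $w_p$ be the product of the two weights. Summing over the components of $\mu$ and using the Cauchy-Schwarz inequality,
\begin{equation}\label{eq sines}
e_\lambda\ell_\mu=\sum_pw_p\cos\varphi_p~,\qquad\Big(\sum_pw_p\sin\varphi_p\Big)^2\leq\ell_\mu\cdot e_\lambda e_\lambda\ell_\mu~.
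\end{equation}

\subsection{Intersections with small angle}

Two crossing geodesics of the universal cover, specified by their endpoints in the boundary of $\pi_1(S)$, define a smooth angle function $\varphi:\Teich\to(0,\pi)$.

\begin{lemma}\label{lemma angle}
For every compact $K\subset\Teich$ and every $\epsilon>0$ there is $\delta>0$ with the following property: any such function satisfies $\|d\varphi\|\leq\epsilon$ at the points of $K$ where $\sin\varphi<\delta$.
\end{lemma}

\begin{proof}
Identify the universal cover at $k\in K$ with the unit disc, so that the geodesics cross at the origin. We may assume that their endpoints have arguments $(x_1,x_2,x_3,x_4)=(0,\varphi,\pi,\varphi+\pi)$. A unit tangent vector at $k$ is represented by a Beltrami differential whose supremum norm is bounded in terms of $K$. It moves the boundary circle with a velocity $X(x)\partial_x$, which we normalize to vanish at three fixed points. Then $X$ has a modulus of continuity depending only on $K$ \cite[Chapter V]{Ahl}.

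For arbitrary endpoints in this cyclic order, the angle is given by the cross-ratio
$$\sin^2\frac\varphi2=\frac{\sin\frac{x_2-x_1}2\,\sin\frac{x_4-x_3}2}{\sin\frac{x_3-x_1}2\,\sin\frac{x_4-x_2}2}~.$$
Taking the logarithmic derivative at our configuration,
$$2\dot\varphi=X(\varphi)+X(\varphi+\pi)-X(0)-X(\pi)~.$$
This tends to $0$ uniformly as $\varphi$ tends to $0$ or $\pi$.
\end{proof}

\begin{lemma}\label{lemma small}
Let $K,\epsilon,\delta$ be as in Lemma \ref{lemma angle}, and let $k\in K$. Suppose that, in the metric $k$, every crossing between the supports of $\lambda,\mu\in\ML$ has $\sin\varphi\leq\delta/2$. Then, at $k$,
$$\big\|[e_\lambda,e_\mu]\big\|\leq\epsilon^2\,\ell_\mu\,\|e_\mu-e_\lambda\|~.$$
\end{lemma}

\begin{proof}
Suppose first that $\lambda,\mu$ are weighted multicurves whose crossings satisfy $\sin\varphi_p<\delta$. By the first formula of \eqref{eq sines} and Lemma \ref{lemma angle},
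$$\big\|[e_\lambda,e_\mu]\big\|=\|d(e_\lambda\ell_\mu)\|\leq\epsilon\sum_pw_p\sin\varphi_p~.$$
The second formula of \eqref{eq sines} and \eqref{eq sum} then give
$$\big\|[e_\lambda,e_\mu]\big\|^2\leq\epsilon^2\,\ell_\mu\cdot e_\lambda e_\lambda\ell_\mu\leq\epsilon^2\,\ell_\mu\,\|e_\mu-e_\lambda\|\,\big\|[e_\lambda,e_\mu]\big\|~,$$
which proves the claim in this case.

Every measured lamination is a limit of weighted multicurves whose supports converge to its support in the Hausdorff topology: take rational weights on thinner and thinner train track neighborhoods \cite{PH}. Choose such sequences $\lambda_n\to\lambda$ and $\mu_n\to\mu$. For large $n$ all crossings of $\lambda_n$ and $\mu_n$ have $\sin\varphi<\delta$, since otherwise they would accumulate on a crossing of $\lambda$ and $\mu$ with $\sin\varphi\geq\delta$. The inequality holds for $\lambda_n,\mu_n$, and passes to the limit by (E2).
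\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm bracket}]
For $\mu$ near $\lambda$, the function $\ell_\mu$ is uniformly bounded on $K$. By Lemma \ref{lemma small}, it is enough to show that the supremum of $\sin\varphi$, over all metrics in $K$ and all crossings of $\lambda$ and $\mu$, tends to $0$ as $\mu\to\lambda$.

Otherwise, by compactness of $S$ and $K$, we find a sequence $\mu_n\to\lambda$ and leaves $l_n$ of the lifts of $\mu_n$ to the universal cover which converge to a geodesic crossing transversely a leaf $l$ of the lift of $\lambda$. Since $l$ is in the support of $\lambda$ and $\mu_n\to\lambda$ as measures, $l$ is a limit of leaves $l'_n$ of the lifts of $\mu_n$. For large $n$ the leaves $l_n$ and $l'_n$ cross, which is impossible for two leaves of the same lamination.
\end{proof}

\end{document}
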